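\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

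\title[Pencils and the Betti numbers $(2,6,5,1)$]
{Pencils of alternating matrices and the Betti numbers $(2,6,5,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C40, 13D02, 13D10}
\keywords{Codimension three, linkage, perfect ideal, Pfaffian, rigid algebra, specialization.}

\begin{abstract}
Two families of perfect ideals of grade three have five generators and type two. One is due to Brown, and the other to Celikbas, Laxmi, Kra\'skiewicz, and Weyman. Kustin showed that the resolution of the second family specializes to that of the first, and that both families are rigid. We give short proofs. The second resolution is built from the product of two $4\times4$ alternating matrices. When one factor is block diagonal, it is Brown's resolution after one block column operation and a relabeling of bases. This works over every commutative ring. Rigidity is deduced from the Leibniz rule across a link.
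\end{abstract}

\maketitle

\section{Introduction.}

A perfect ideal of grade two is described by one matrix, according to the Hilbert--Burch theorem. A Gorenstein ideal of grade three is described by one alternating matrix, according to Buchsbaum and Eisenbud \cite{BE}, and linkage extends that description to almost complete intersections. The next case in grade three is that of the resolutions
$$0\to R^2\to R^6\to R^5\to R.$$
Here two families appear. Brown \cite{Br} found a complex $\B$ which accounts for the ideals having a Koszul relation among their minimal relations. Celikbas, Laxmi, Kra\'skiewicz, and Weyman \cite{CLKW} found a complex $\M$, defined when $2$ is a unit, whose ideal has no such relation.

Weyman asked whether $\B$ is a non-homogeneous specialization of $\M$. Kustin \cite{K} constructed a form $\Q$ of $\M$ over the integers and proved that, over any Noetherian base ring $R_0$, a surjection of polynomial rings $R_0[\Q]\to R_0[\B]$ carries $\Q$ to a complex isomorphic to $\B$. He obtained the map by row and column operations, guided by Brown's structure theorem. His proof lists the map and three changes of basis, and it is verified by expanding the $5+30+12$ entries of the differentials. Guerrieri, Ni, and Weyman \cite{GNW} have since classified the perfect ideals with these Betti numbers, and they relate the two families to two strata of a Schubert variety of type $E_6$. Their work uses Weyman's generic ring and requires characteristic zero.

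We prove Kustin's theorem, as Theorem~\ref{main}, without expanding any entries. The idea is that $\Q$ is governed by one matrix, $N=XY^\#$, where $X$ and $Y$ are $4\times4$ alternating matrices and $Y^\#$ is the Pfaffian adjoint of $Y$. Four of the generators of the ideal say that a vector is an eigenvector of $N$, and the fifth is the quadratic equation for the eigenvalue. Cutting the matrices into blocks of sizes $1+3$ displays $\Q$. Cutting them into blocks of sizes $2+2$, with $X$ block diagonal, displays $\B$. The comparison with $\B$ then uses only the identities $J^2=-1$ and $x\T Jx=0$ for the standard $2\times2$ alternating matrix $J$. The whole proof consists of Section~\ref{prelim}, Proposition~\ref{QisD}, and the block computation in Section~\ref{Brown}. It uses no structure theorem, no linkage, and no exactness.

The variables of $\M$ are already viewed in \cite{CLKW} as a pencil of alternating matrices and a vector. The suggestion to make one entry of the pencil equal to $1$ is Weyman's; see \cite[Introduction]{K}. Translated into our notation, Kustin's substitution has the same block shape as ours, and Remark~\ref{converse} explains why. What we add is the description of the whole complex in terms of $N$, which makes the isomorphism visible.

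Kustin also proved that the two families define rigid algebras. We reprove this in Sections~\ref{links} and~\ref{rigidity}, which are not needed for Theorem~\ref{main}. We use the links of \cite[\S4]{CLKW} and \cite[\S6]{K}. The principle that deformations pass across a link goes back to Buchweitz \cite{Bu} and to Kustin and Miller \cite[Thm.~4.2]{KM}, and we prove the form of it that we need. A degree count replaces the comparison maps and mapping cones of \cite{K}.

\tableofcontents

\section{Notation and elementary facts about alternating matrices.}\label{prelim}

\begin{chunk}
Rings are commutative and vectors are columns. A scalar in the position of a square matrix means that multiple of the identity. For $a\in R^3$, let $[a]$ be the alternating matrix with $[a]y=a\times y$. The triple product formula says that $[\ell][a]=a\ell\T-a\cdot\ell$. We put
$$J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.$$
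\end{chunk}

\begin{chunk}
A $4\times4$ alternating matrix $X=(x_{ij})$ has Pfaffian and Pfaffian adjoint
$$\pf X=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23},\qquad
X^\#=\begin{bmatrix}0&-x_{34}&x_{24}&-x_{23}\\x_{34}&0&-x_{14}&x_{13}\\-x_{24}&x_{14}&0&-x_{12}\\x_{23}&-x_{13}&x_{12}&0\end{bmatrix}.$$
Put $\langle X,Y\rangle=\pf(X+Y)-\pf X-\pf Y$. The classical adjoint identity and its polarization are
\begin{equation}\label{adj}
XX^\#=X^\#X=\pf X,\qquad XY^\#+YX^\#=\langle X,Y\rangle.
\end{equation}
We read the definition of $X^\#$ in blocks in two ways. For $a,\ell\in R^3$,
\begin{equation}\label{13}
X=\begin{bmatrix}0&a\T\\-a&-[\ell]\end{bmatrix}\quad\text{has}\quad
X^\#=\begin{bmatrix}0&-\ell\T\\\ell&[a]\end{bmatrix},\quad \pf X=a\cdot\ell.
\end{equation}
For $\alpha,\beta\in R$ and a $2\times2$ matrix $C$,
\begin{equation}\label{22}
X=\begin{bmatrix}\alpha J&JC\\C\T J&\beta J\end{bmatrix}\quad\text{has}\quad
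X^\#=\begin{bmatrix}-\beta J&CJ\\JC\T&-\alpha J\end{bmatrix},\quad \pf X=\alpha\beta-\det C.
\end{equation}
Every $4\times4$ alternating matrix can be written uniquely in each form.
\end{chunk}

\section{The complex of a pencil and the complex $\Q$.}

\begin{data}\label{data}
Let $R$ be a ring, $X$ and $Y$ be $4\times4$ alternating matrices over $R$, $v\in R^4$, and $\sigma,\tau\in R$ with $\sigma+\tau=\langle X,Y\rangle$. Put
$$N=XY^\#\qquad\text{and}\qquad f=\sigma\tau-\pf X\pf Y.$$
\end{data}

\begin{definition}
Given Data~\ref{data}, let $\D$ be the sequence $0\to R^2\xrightarrow{d_3}R^6\xrightarrow{d_2}R^5\xrightarrow{d_1}R$ with
$$d_1=\begin{bmatrix}v\T(N-\sigma)&f\end{bmatrix},\quad
d_2=\begin{bmatrix}Yv&-Xv&N-\tau\\0&0&-v\T\end{bmatrix},\quad
d_3=\begin{bmatrix}\pf X&\tau\\\sigma&\pf Y\\Xv&Yv\end{bmatrix}.$$
\end{definition}

\begin{observation}
The sequence $\D$ is a complex.
\end{observation}

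\begin{proof}
By (\ref{adj}), $N-\tau=\sigma-YX^\#$. Hence
$$(N-\tau)X=\sigma X-(\pf X)Y\quad\text{and}\quad (N-\tau)Y=(\pf Y)X-\tau Y,$$
which gives $d_2d_3=0$. The same formulas with $\sigma$ and $\tau$ exchanged show that $(N-\sigma)X$ and $(N-\sigma)Y$ are alternating. Also $(N-\sigma)(N-\tau)=(\tau-YX^\#)(XY^\#-\tau)=f$. Thus $d_1d_2=0$.
\end{proof}

We next recall Kustin's complex \cite[Prop.~3.9]{K}, with its entries collected into vectors. In his notation, $a_i$ and $\ell_i$ are the rows of $A$ and $L$, and $P=(\psi_{23},-\psi_{13},\psi_{12})\T$.

\begin{definition}\label{Q}
Let $R_0[\Q]$ be the polynomial ring over a ring $R_0$ in $z_1$, $z_2$, and the entries of five $3$-vectors $a_1,a_2,\ell_1,\ell_2,P$. Put
\begin{gather*}
S=\begin{bmatrix}a_1\cdot\ell_1&a_1\cdot\ell_2+z_1\\a_2\cdot\ell_1-z_1&a_2\cdot\ell_2\end{bmatrix},\qquad s=a_1\cdot\ell_2-a_2\cdot\ell_1+z_1,\\
n=(a_1\cdot P)\ell_2-(a_2\cdot P)\ell_1-z_2\,a_1\times a_2+z_1P.
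\end{gather*}
The differentials of $\Q$ are
\begin{align*}
q_1&=\begin{bmatrix}-P\cdot(\ell_1\times\ell_2)-z_2s&\ n\T\ &-\det S\end{bmatrix},\\
q_2&=\begin{bmatrix}a_2\cdot P&-a_1\cdot P&z_1&(a_1\times a_2)\T\\
P\times\ell_2+z_2a_2&-P\times\ell_1-z_2a_1&\ell_1\times\ell_2&a_1\ell_2\T-a_2\ell_1\T-s\\
0&0&-z_2&-P\T\end{bmatrix},\\
q_3&=\begin{bmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\\-a_1\cdot P&-a_2\cdot P\\P\times\ell_1+z_2a_1&P\times\ell_2+z_2a_2\end{bmatrix}.
\end{align*}
\end{definition}

\begin{proposition}\label{QisD}
The complex $\Q$ is isomorphic to $\D$ for a universal choice of Data~{\rm\ref{data}}. That is, any such data over an $R_0$-algebra $R$ is the image of this choice under a unique $R_0$-algebra map $R_0[\Q]\to R$.
\end{proposition}

\begin{proof}
Form $X$ from $(a_1,\ell_1)$ and $Y$ from $(a_2,\ell_2)$ as in (\ref{13}). Put
$$v=\begin{bmatrix}-z_2\\P\end{bmatrix},\qquad \sigma=S_{21},\qquad\tau=S_{12}.$$
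Then $\sigma+\tau=\langle X,Y\rangle$ and $f=-\det S$. Block multiplication gives
$$Xv=\begin{bmatrix}a_1\cdot P\\P\times\ell_1+z_2a_1\end{bmatrix},\qquad
N-\tau=\begin{bmatrix}-z_1&(a_1\times a_2)\T\\-\ell_1\times\ell_2&a_1\ell_2\T-a_2\ell_1\T-s\end{bmatrix},$$
and similarly for $Yv$. The matrix $N-\sigma$ is obtained from $N-\tau$ by adding $s+z_1$. So $d_1=q_1$, while $d_2$ and $d_3$ become $q_2$ and $q_3$ on negating the third basis vector of $R^6$.

The independent entries of $X$, $Y$, and $v$ are, up to sign, the variables other than $z_1$, and $\tau=z_1+a_1\cdot\ell_2$. This proves universality.
\end{proof}

\section{The complex $\M$.}

\begin{remark}\label{M}
Suppose that $2$ is a unit in $R_0$. The complex $\M$ of \cite{CLKW} is defined over the polynomial ring in variables $x_{ij}$, $y_{ij}$, $z_{ijk}$, $t$. Take $X=(x_{ij})$, $Y=(y_{ij})$,
$$2v=(z_{234},-z_{134},z_{124},-z_{123})\T,\qquad 2\tau=\langle X,Y\rangle+t,\qquad 2\sigma=\langle X,Y\rangle-t.$$
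This is again a universal choice of Data~\ref{data}. We have $2(N-\tau)=XY^\#-YX^\#-t$, and the differentials of $\M$, with the signs recorded in \cite[Def.~4.1]{K}, are
$$4\,d_1G_1,\qquad 2\,G_1d_2G_2,\qquad 2\,G_2d_3\begin{bmatrix}0&1\\1&0\end{bmatrix},$$
where $G_1=\diag(1,-1,1,1,-1)$ and $G_2=\diag(1,-1,-1,1,1,-1)$. Thus $\M$ is also the universal complex $\D$, and so it agrees with $\Q$ after an invertible change of variables. This recovers \cite[Thm.~4.5]{K}.
\end{remark}

\section{The complex $\B$.}\label{Brown}

We take Brown's complex \cite[Prop.~3.6]{Br} in the form given in \cite[Prop.~5.8]{K}, where our $w$ and $z$ are called $w_1$ and $z_2$.

\begin{definition}\label{B}
Let $R_0[\B]$ be the polynomial ring over $R_0$ in $w$, $z$, and the entries of a $2\times3$ matrix $U=(u_{ij})$ and a $3$-vector $\pi$. Let $\Delta$ be the cross product of the rows of $U$, and put $m=U\pi$. The differentials of $\B$ are
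$$b_1=\begin{bmatrix}m\T&(z\Delta-w\pi)\T\end{bmatrix},\quad
b_2=\begin{bmatrix}Jm&-wJ&-zJU\\0&-U\T J&[\pi]\end{bmatrix},\quad
b_3=\begin{bmatrix}w&z\\m&0\\\Delta&\pi\end{bmatrix}.$$
\end{definition}

\begin{notation}\label{split}
Write $U=\begin{bmatrix}C&x\end{bmatrix}$, where $C$ is $2\times2$, and put $p=(\pi_1,\pi_2)\T$. The classical adjoint of $C$ is $-JC\T J$. Hence
$$m=Cp+\pi_3x,\qquad \Delta=\begin{bmatrix}JC\T Jx\\\det C\end{bmatrix},\qquad
[\pi]=\begin{bmatrix}-\pi_3J&Jp\\p\T J&0\end{bmatrix}.$$
\end{notation}

\subsection*{The specialization of $\Q$ to $\B$}

\begin{theorem}[{Kustin \cite[Thm.~5.10]{K}}]\label{main}
For every commutative ring $R_0$ there is a surjective $R_0$-algebra homomorphism $\Phi:R_0[\Q]\to R_0[\B]$ such that $\Q\otimes_{R_0[\Q]}R_0[\B]$ and $\B$ are isomorphic complexes.
\end{theorem}

\begin{proof}
Over $R_0[\B]$, take
\begin{equation}\label{normal}
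X=\begin{bmatrix}zJ&0\\0&J\end{bmatrix},\quad
Y=\begin{bmatrix}(w-\pi_3)J&JC\\C\T J&0\end{bmatrix},\quad
v=\begin{bmatrix}x\\-p\end{bmatrix},\quad \sigma=-\pi_3,\quad\tau=w.
\end{equation}
By (\ref{22}), $\pf X=z$, $\pf Y=-\det C$, $\langle X,Y\rangle=w-\pi_3=\sigma+\tau$, and
$$N=\begin{bmatrix}0&zJCJ\\-C\T&w-\pi_3\end{bmatrix}.$$
Proposition~\ref{QisD} gives a map $\Phi$ which carries $\Q$ to a complex isomorphic to the complex $\D$ of this data. Every variable of $R_0[\B]$ occurs in (\ref{normal}), up to sign, as an entry, so $\Phi$ is surjective.

It remains to compare $\D$ with $\B$. First,
$$d_1=\begin{bmatrix}(Cp+\pi_3x)\T&(zJC\T Jx-wp)\T&z\det C-w\pi_3\end{bmatrix}=b_1.$$
Next,
$$d_2=\begin{bmatrix}wJx-Jm&-zJx&-w&zJCJ\\C\T Jx&Jp&-C\T&-\pi_3\\0&0&-x\T&p\T\end{bmatrix},\quad
b_2=\begin{bmatrix}Jm&-wJ&-zJC&-zJx\\0&-C\T J&-\pi_3J&Jp\\0&-x\T J&p\T J&0\end{bmatrix}.$$
If $D_1,\dots,D_4$ are the block columns of $d_2$, then those of $b_2$ are
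$$-(D_1+D_3Jx),\qquad D_3J,\qquad D_4J,\qquad D_2,$$
because $x\T Jx=0$ and $J^2=-1$. So $b_2=d_2\theta$ for an invertible matrix $\theta$. Finally, this $\theta$ satisfies
$$\theta b_3=\begin{bmatrix}-1&0&0&0\\0&0&0&1\\-Jx&J&0&0\\0&0&J&0\end{bmatrix}
\begin{bmatrix}w&z\\m&0\\JC\T Jx&p\\\det C&\pi_3\end{bmatrix}
=-\begin{bmatrix}\tau&\pf X\\\pf Y&\sigma\\Yv&Xv\end{bmatrix},$$
which is $-d_3$ with its columns exchanged. Therefore $\B\cong\D$.
\end{proof}

In the variables of Definition~\ref{Q}, the map $\Phi$ is
\begin{gather*}
a_1\mapsto(z,0,0)\T,\quad \ell_1\mapsto(1,0,0)\T,\quad a_2\mapsto(w-\pi_3,u_{21},u_{22})\T,\quad \ell_2\mapsto(0,u_{12},-u_{11})\T,\\
P\mapsto(u_{23},-\pi_1,-\pi_2)\T,\quad z_1\mapsto w,\quad z_2\mapsto-u_{13}.
\end{gather*}
Composing with $\Phi$, and using Remark~\ref{M}, we obtain the following.

\begin{corollary}
Every specialization of $\B$ is isomorphic to a specialization of $\Q$ and, if $2$ is a unit, to a specialization of $\M$. \qed
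\end{corollary}

\begin{remark}\label{converse}
The data (\ref{normal}) is the normal form of a pencil with a unit entry. Indeed, for $G\in\operatorname{SL}_4(R)$ and $\lambda\in R$, one may replace Data~\ref{data} by
$$(GXG\T,\,GYG\T,\,(G\T)^{-1}v,\,\sigma,\,\tau)\quad\text{or}\quad (X,\,Y+\lambda X,\,v,\,\sigma+\lambda\pf X,\,\tau+\lambda\pf X).$$
The first move replaces $N$ by $GNG^{-1}$. The second fixes $N-\sigma$, $N-\tau$, and $f$. In each case $\D$ changes only by row and column operations. If $X$ has a unit entry, then the first move puts $X$ in the form (\ref{normal}), and the second makes $y_{34}=0$. Then $y_{12}=\sigma+\tau$, so all of the data has the form (\ref{normal}). Hence $\D$ is isomorphic to a specialization of $\B$ whenever $X$ has a unit entry.
\end{remark}

\section{Three links.}\label{links}

\begin{notation}\label{chain}
Let $k$ be a field and $R=k[\Q]$. Identify $k[\B]$ with a subring of $R$ by taking $U$ to have rows $a_1\T,a_2\T$, and $\pi=P$, $w=z_1$, $z=z_2$. (This inclusion is unrelated to $\Phi$.) Give $w$ degree two and the other variables degree one. Let $C'$ be the classical adjoint of $C$, let $\gamma$ and $\gamma'$ be the first and last entries of $q_1$, and put
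$$g=zC'x+wp,\qquad e=z\det C-w\pi_3.$$
Then $z\Delta-w\pi$ has entries $-g,e$, and $n=m_1\ell_2-m_2\ell_1-(z\Delta-w\pi)$. A vector in a list of generators stands for its entries. Put $I_{-1}=R$ and $I_0=K_0=(\pi)$. Define $K_i$ and $I_i$ by the first two columns below; the third column follows at once.
$$\begin{array}{lll}
K_1=(Cp,\pi_3),\quad&I_1=K_1+(\det C),\quad&I_0=K_1+(p),\\
K_2=(m,e),&I_2=K_2+(g),&I_1=K_2+(\pi_3,\det C),\\
K_3=(n),&I_3=K_3+(\gamma,\gamma'),&I_2=K_3+(m).
\end{array}$$
The ideals $I_2$ and $I_3$ are generated by the entries of $b_1$ and $q_1$, respectively.
\end{notation}

\begin{chunk}\label{PS}
We use two standard facts. Let $K\subseteq I$ be homogeneous ideals of height three in $R$, with $K$ generated by a regular sequence whose degrees add up to $d$. First,
$$(K:I)/K\cong\Hom_R(R/I,R/K)\cong\Ext^3_R(R/I,R)(-d).$$
Second, if $R/I$ is Cohen--Macaulay and $I\ne K$, then $R/(K:I)$ is Cohen--Macaulay of codimension three and $K:(K:I)=I$; see \cite[Prop.~1.3]{PS}.
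\end{chunk}

\begin{proposition}\label{linked}
For $i=1,2,3$, the three generators of $K_i$ form a regular sequence, $K_i:I_{i-1}=I_i$, $K_i:I_i=I_{i-1}$, and $R/I_i$ is Cohen--Macaulay of codimension three.
\end{proposition}

\begin{proof}
Set all variables other than $u_{11},u_{22},\pi_j,w,\ell_{12},\ell_{21}$ equal to zero. The ideals $K_i$ become
$$(u_{11}\pi_1,u_{22}\pi_2,\pi_3),\quad(u_{11}\pi_1,u_{22}\pi_2,w\pi_3),\quad
\big((w+u_{11}\ell_{21})\pi_1,(w-u_{22}\ell_{12})\pi_2,w\pi_3\big).$$
These have height three, so the homogeneous ideals $K_i$ do also.

Next, $I_iI_{i-1}\subseteq K_i$. For $i=1$ this is Cramer's rule. For $i=2$ use
$$\pi_3g=zC'm-ep,\qquad(\det C)g=wC'm+eC'x.$$
For $i=3$ use $q_1q_2=0$. The first two columns of $q_2$ give $\gamma m_j\in K_3$. Its last three columns, multiplied by $a_j$, give $\gamma'm_j\in K_3$.

We now induct on $i$. By \ref{PS}, it suffices to show that $I_i/K_i$ is all of $W=(K_i:I_{i-1})/K_i$. The degrees of the generators of $K_i$ add up to $2i+3$. Applying \ref{PS} to both $K_{i-1}\subseteq I_{i-1}$ and $K_i\subseteq I_{i-1}$ gives
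$$W\cong(I_{i-2}/K_{i-1})(-2).$$
So $W$ has a generating set with degrees $(2)$, $(3,3)$, or $(3,4)$, according as $i=1$, $2$, or $3$. These are the degrees of $\det C$, of the entries of $g$, and of $\gamma,\gamma'$. Moreover, these elements minimally generate $I_i/K_i$. To see this, set $\pi=0$ for $i=1$; for $i=2,3$ set $U$, $\ell_1$, and $\ell_2$ equal to zero, which turns the nonzero generators of $I_i$ into distinct monomials, none dividing another. Induction on the degree now shows that $I_i/K_i$ and $W$ agree in every degree.
\end{proof}

\section{Rigidity.}\label{rigidity}

\begin{chunk}\label{T1}
Let $R=k[t_1,\dots,t_r]$. Each $k$-derivation of $R$ induces an $R$-linear map $I\to R/I$, for any ideal $I$. Call $I$ \emph{rigid} if every element of $\Hom_R(I,R/I)$ arises in this way. In other words, the cokernel $T^1$ of the Jacobian map $R^r\to\Hom_R(I,R/I)$ is zero.

This cokernel commutes with adjoining variables and with passing to $\widehat R=k[[t_1,\dots,t_r]]$, by flatness. Its vanishing over $\widehat R$ says that every first order deformation of $\widehat R/I\widehat R$ is trivial, that is, $\widehat R/I\widehat R$ is a rigid $k$-algebra in the sense of Lichtenbaum and Schlessinger \cite{LS}.
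\end{chunk}

\begin{lemma}\label{Leibniz}
Let $K\subseteq I\cap I'$ be proper ideals of $R$, with $K$ generated by a regular sequence, $K:I=I'$, $K:I'=I$, and $R/I$ Cohen--Macaulay. Suppose that every $R$-linear map $K\to I'/K$ is induced by a derivation of $R$ which carries $I'$ into itself. If $I'$ is rigid, then so is $I$.
\end{lemma}

\begin{proof}
Let $h:I\to R/I$ be $R$-linear. Since $K/K^2$ is free over $R/K$, the restriction $h|_K$ lifts to $\kappa:K\to R/K$. For $y'\in I'$, the rule $y\mapsto\kappa(yy')-y'h(y)$ defines a map $I\to R/K$ which kills $K$. Now $\Ext^1_{R/K}(R/I,R/K)=0$, because $R/I$ is a maximal Cohen--Macaulay module over the Gorenstein ring $R/K$. So our map $I/K\to R/K$ is multiplication by a unique element $h'(y')$ of $R/(K:I)=R/I'$. Thus
\begin{equation}\label{rule}
\kappa(yy')=y'h(y)+y\,h'(y')\qquad\text{for }y\in I,\ y'\in I'.
\end{equation}
By uniqueness, $h'$ is $R$-linear, and $\kappa$ also lifts $h'|_K$.

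The maps induced by a derivation on $I$, $K$, and $I'$ satisfy (\ref{rule}) and the same compatibilities, so we may subtract them from $h$, $\kappa$, and $h'$. Since $I'$ is rigid, we may thereby assume that $h'=0$. Then $\kappa$ takes values in $I'/K$, and by hypothesis a second subtraction makes $\kappa=0$ while keeping $h'=0$. Now (\ref{rule}) shows that $h$ takes values in $(K:I')/I=0$.
\end{proof}

\begin{theorem}[{Kustin \cite[Cors.~7.5 and 7.6]{K}}]
If $R_0$ is a field $k$, then the completions of $\HH_0(\B)$ and $\HH_0(\Q)$ at the ideals generated by the variables are rigid $k$-algebras.
\end{theorem}

\begin{proof}
Use Notation~\ref{chain}. By \ref{T1}, it suffices to show that $I_2$ and $I_3$ are rigid. The ideal $I_0$ is generated by variables, so it is rigid. We apply Lemma~\ref{Leibniz} to the three links of Proposition~\ref{linked} in turn.

The derivations preserving $I_{i-1}$ form an $R$-module. So it is enough to find, for each generator $y$ of $I_{i-1}/K_i$ and each of the three generators of $K_i$, such a derivation which sends that generator to $\pm y$ and kills the other two. They are listed here.
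$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
i&y&\text{derivations}\\\hline
1&\pi_r\ (r=1,2)&\partial/\partial u_{1r},\quad\partial/\partial u_{2r},\quad\pi_r\,\partial/\partial\pi_3\\
2&\pi_3&\partial/\partial u_{13},\quad\partial/\partial u_{23},\quad\partial/\partial w\\
2&\det C&C'_{1j}\,\partial/\partial\pi_1+C'_{2j}\,\partial/\partial\pi_2\ \ (j=1,2),\quad\partial/\partial z\\
3&m_1&\partial/\partial\ell_{2j}\ \ (j=1,2,3)\\
3&m_2&\partial/\partial\ell_{1j}\ \ (j=1,2,3)
\end{array}$$
Each one sends the generators of $I_{i-1}$ into $I_{i-1}$, as required.
\end{proof}

\end{document}
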